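\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\cA{\mathscr{A}}
\newcommand\cH{\mathscr{H}}
\newcommand\cM{\mathscr{M}}
\newcommand\BH{\mathbb{H}}
\newcommand\BR{\mathbb{R}}
\newcommand\BS{\mathbb{S}}
\newcommand\BX{\mathbb{X}}
\newcommand\al{\alpha}
\newcommand\om{\omega}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\Scal{\mathrm{Scal}}

\begin{document}

\title[The maximal operator on model manifolds]
{The Hardy--Littlewood maximal operator \\ on model manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meda, Pigola, Setti and Veronelli proved that if the scalar curvature of an $m$-dimensional model manifold lies between $-m(m-1)b^2$ and $-m(m-1)a^2$, where $0<a<b<2a$, then the centred Hardy--Littlewood maximal operator is bounded on $L^p$ for $p>b/a$ and is of restricted weak type $(b/a,b/a)$. We give a short elementary proof, which yields weak type $(b/a,b/a)$. One integration compares the metric with a hyperbolic metric. The estimate needed on hyperbolic space follows from Minkowski's inequality, once balls are replaced by horoballs.
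\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give an elementary proof of the $L^p$ estimates for the centred Hardy--Littlewood (HL) maximal operator on rotationally symmetric manifolds with pinched negative scalar curvature.

Let $(M,g)$ be a complete Riemannian manifold of dimension $m\geq 2$, with Riemannian measure $\mu$ and open geodesic balls $B_R(z)$. The \textit{centred} HL maximal operator acts on locally integrable functions by
$$
\cM f(z) := \sup_{R>0}\, \frac{1}{\mu\big(B_R(z)\big)} \int_{B_R(z)} |f| \wrt\mu .
$$
Restricting the supremum to $R\leq 1$ and to $R>1$ defines its \textit{local} part $\cM_0$ and its \textit{global} part $\cM_\infty$, respectively. In negative curvature the doubling condition fails for large balls, and the difficulty lies in $\cM_\infty$.

J.-O.~Str\"omberg \cite{Str} showed that $\cM$ is of weak type $(1,1)$ on symmetric spaces of the noncompact type. He also found that the threshold $p=b/a$ appears on surfaces with curvature between $-b^2$ and $-a^2$, where $a<b<2a$ \cite[p.~126]{Str}. In higher dimensions, S.~Meda, S.~Pigola, A.G.~Setti and G.~Veronelli \cite[Theorem~4.1]{MPSV} proved the following. If $M$ is a \textit{model manifold} of dimension $m\geq 3$ and
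\begin{equation} \label{f: pinching}
-m(m-1)\,b^2 \leq \Scal_g \leq -m(m-1)\,a^2,
\end{equation}
where $0<a<b<2a$, then $\cM$ is bounded on $L^p(M)$ for all $p>b/a$, and from $L^{b/a,1}(M)$ to $L^{b/a,\infty}(M)$.

Their proof has a geometric half and an analytic half. The first shows that $M$ is conformal to a Euclidean ball, by a nonexistence theorem of W.-M.~Ni \cite{Ni}, and bounds the conformal factor by two barrier arguments for the Yamabe equation. The second reduces the problem to a convolution estimate on hyperbolic space, which is supplied by the Lorentz space form of the Kunze--Stein phenomenon \cite{Co}.

Later N.~Chalmoukis, S.~Meda and F.~Santagati \cite{CMS} proved a weak type endpoint estimate on Gromov hyperbolic spaces with pinched exponential growth. They construct a special graph, called a spider's web, that approximates the space, prove the estimate on the graph, and transfer it back. Their theorem is much more general than what is needed here. It can replace the analytic half of \cite{MPSV}, and then gives weak type $(b/a,b/a)$.

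We prove the theorem of \cite{MPSV}, with this stronger endpoint and for all $m\geq 2$ (see Theorem~\ref{t: scalar} below). What is new is the proof, which uses none of the results above. Its two halves are as follows.
\begin{enumerate}
\item[(i)] For the metric $\mathrm{d}t^2+j(t)^2\,g_{\BS^{m-1}}$, one integration turns \eqref{f: pinching} into $1+a^2j^2\leq (j')^2\leq 1+b^2j^2$. With $j$ as the radial coordinate, this says that $g$ lies between two hyperbolic metrics.
\item[(ii)] In the upper half-space every ball lies in the horoball with the same highest point. Integration over horoballs is a bounded operator on $L^p$ for $p<2$, and it is monotone in the height. The monotonicity disposes of the supremum over the radii.
\end{enumerate}

Several ingredients are borrowed. The identity behind (i) is the one that gives the monotonicity of the Hawking mass in spherical symmetry; see, for instance, A.~Sakovich and C.~Sormani \cite{SS}. The comparison of balls in Section~\ref{s: Lipschitz} is that of \cite[p.~126]{Str} and \cite[Theorem~3.1]{MPSV}. In (ii) we bound a maximal function by a power of the height times a function of the horizontal variable, and compute the level sets of this product. This device goes back to \cite{Str}. The closest argument known to us is that of A.D.~Ionescu \cite[Theorem~4]{I}, who used it, together with a maximal theorem on horospheres and Lorentz space inequalities, to prove a restricted weak type $(2,2)$ estimate. Our contribution to (ii) is the passage to horoballs, which makes those two tools unnecessary below the exponent~$2$.

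Section~\ref{s: Notation} contains the estimate on hyperbolic space, Section~\ref{s: Lipschitz} applies it to metrics comparable to a hyperbolic one, and Section~\ref{s: Models} completes the proof. Section~\ref{s: Rank one}, which is not needed for model manifolds, shows that the same argument gives the conformal result \cite[Theorem~3.1~(ii)]{MPSV} on all rank one symmetric spaces. The results of \cite{MPSV} on rough isometries, connected sums and Str\"omberg's surface are separate matters, which we do not revisit.

The letters $c$ and $C$ stand for positive constants, which may change from line to line and never depend on functions, points, radii or levels.

\section{Notation and a preliminary estimate} \label{s: Notation}

An operator $T$ is \textit{of weak type $(p,p)$} with respect to $\mu$ if
$$
\mu\big(\{|Tf|>\al\}\big) \leq C\,\al^{-p} \int |f|^p \wrt\mu
\qquad \forall \al>0 \quad \forall f\in L^p(\mu).
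$$
Since $L^{p,1}$ embeds continuously in $L^p$, such an operator is bounded from $L^{p,1}$ to $L^{p,\infty}$. We shall use two textbook results.
\begin{enumerate}
\item[(a)] \textit{Marcinkiewicz's theorem} \cite[Chapter~V]{SW}: a sublinear operator that is of weak type $(q,q)$ and bounded on $L^\infty$ is bounded on $L^p$ for all $p>q$.
\item[(b)] \textit{Vitali's lemma} \cite[Theorem~1.2]{He}: every family of balls of bounded radii in a separable metric space has a countable disjoint subfamily whose fivefold enlargements cover the union of the family.
\end{enumerate}

Set $n:=m-1$. We realise the hyperbolic space of curvature $-1$ as the half-space $\BH:=\BR^n\times(0,\infty)$, with metric and measure
$$
g_1=y^{-2}\,\big(|\mathrm{d}x|^2+\mathrm{d}y^2\big),
\qquad
\mathrm{d}\mu_1=y^{-n-1}\wrt x\wrt y .
$$
Its geodesic balls $B^1_R(z)$ have measure $V(R)=c\int_0^R(\sinh t)^n\wrt t$, so that
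\begin{equation} \label{f: volume}
V(R)\geq c\,\e^{nR} \quad\text{if $R\geq 1/2$},
\qquad
c\,R^m\leq V(R)\leq C\,R^m \quad\text{if $R\leq 5$}.
\end{equation}
Recall that $B^1_R(x,y)$ is the Euclidean ball whose vertical diameter joins $(x,y\e^{-R})$ to $(x,y\e^{R})$. Denote by
$$
D(x,y):=\big\{(x',y')\in\BH: |x'-x|^2<y'(y-y')\big\}
$$
the Euclidean ball whose vertical diameter joins $(x,0)$ to $(x,y)$; it is a \textit{horoball}. Comparing diameters, we see that
\begin{equation} \label{f: inclusions}
B^1_R(x,y)\subseteq D(x,y\e^R),
\qquad\text{and}\qquad
D(x,y)\subseteq D(x,Y) \quad\text{if $y\leq Y$}.
\end{equation}

\begin{proposition} \label{p: endpoint}
Suppose that $1\leq\om<2$. Then the operator
$$
\cA f(z):=\sup_{R>0}\, \e^{-nR/\om}\int_{B^1_R(z)}|f|\wrt\mu_1
$$
is of weak type $(\om,\om)$ with respect to $\mu_1$.
\end{proposition}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^\om(\mu_1)$, and set
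$$
\cH f(x,y):=\int_{D(x,y)}|f|\wrt\mu_1 .
$$

\textit{Step I: $\cH$ is bounded on $L^\om(\mu_1)$.}
The map $(u,s)\mapsto(x+yu,ys)$ preserves $\mu_1$ and takes $D(0,1)$ onto $D(x,y)$. Hence
$$
\cH f(x,y)=\int_{D(0,1)}|f(x+yu,ys)|\wrt\mu_1(u,s).
$$
For fixed $(u,s)$, a translation in $x$ and then a dilation in $y$ show that the function $(x,y)\mapsto f(x+yu,ys)$ has norm $s^{n/\om}\,\|f\|$. On $D(0,1)$ we have $s<1$ and $|u|<s^{1/2}$. By Minkowski's integral inequality,
$$
\|\cH f\|
\leq \|f\|\int_{D(0,1)}s^{n/\om}\wrt\mu_1(u,s)
\leq C\,\|f\|\int_0^1 s^{n/\om-n/2}\,\frac{\mathrm{d}s}{s}.
$$
The last integral is finite because $\om<2$.

\smallskip
\textit{Step II: a pointwise bound.}
Define
$$
G(x):=\int_0^\infty \cH f(x,s)^\om\,\frac{\mathrm{d}s}{s^{n+1}},
\qquad\text{so that}\qquad
\int_{\BR^n}G(x)\wrt x=\|\cH f\|^\om .
$$
By \eqref{f: inclusions}, $\cH f(x,s)$ is nondecreasing in $s$. Integrating only over $s>Y$, we find that $\cH f(x,Y)^\om\leq n\,Y^n\,G(x)$ for every $Y>0$. Take $Y=y\e^R$ and use \eqref{f: inclusions} again:
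$$
\Big(\e^{-nR/\om}\int_{B^1_R(x,y)}|f|\wrt\mu_1\Big)^{\om}
\leq \e^{-nR}\,\cH f(x,y\e^R)^\om
\leq n\,y^n\,G(x).
$$
The right hand side does not depend on $R$, whence $\cA f(x,y)^\om\leq n\,y^n\,G(x)$.

\smallskip
\textit{Step III: conclusion.}
For each $\al>0$,
$$
\mu_1\big(\{\cA f>\al\}\big)
\leq \int_{\BR^n}\mathrm{d}x\int_{\{y:\ n y^nG(x)>\al^\om\}}\frac{\mathrm{d}y}{y^{n+1}}
= \int_{\BR^n}\frac{G(x)}{\al^\om}\wrt x
= \frac{\|\cH f\|^\om}{\al^\om},
$$
and Step I gives the required estimate.
\end{proof}

\section{Bi-Lipschitz case} \label{s: Lipschitz}

We now allow the metric to vary. No curvature assumption is made on $g$, and $g$ need not be conformal to the hyperbolic metric.

\begin{theorem} \label{t: Lipschitz}
Suppose that $1\leq\om<2$, that $(M,g_\kappa)$ is the simply connected space form of curvature $-\kappa^2<0$, and that $g$ is a Riemannian metric on $M$ such that
$$
g_\kappa\leq g\leq\om^2\,g_\kappa .
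$$
Then the operator $\cM$ of $(M,g)$ is of weak type $(\om,\om)$, and it is bounded on $L^p(\mu)$ for all $p>\om$.
\end{theorem}

\begin{proof}
Multiplying both metrics by $\kappa^2$ does not change $\cM$, so we may assume that $(M,g_\kappa)=(\BH,g_1)$. The hypothesis gives
$$
\mu_1\leq\mu\leq\om^m\mu_1
\qquad\text{and}\qquad
B^1_{R/\om}(z)\subseteq B_R(z)\subseteq B^1_R(z).
$$
In particular, $V(R/\om)\leq\mu\big(B_R(z)\big)\leq\om^m\,V(R)$.

If $R>1$, then $\mu\big(B_R(z)\big)\geq c\,\e^{nR/\om}$ by \eqref{f: volume}. Therefore $\cM_\infty f\leq C\,\cA f$. Since $\mu$ and $\mu_1$ are comparable, Proposition~\ref{p: endpoint} shows that $\cM_\infty$ is of weak type $(\om,\om)$.

If $R\leq 1$, then $\mu\big(B_{5R}(z)\big)\leq C\,\mu\big(B_R(z)\big)$, again by \eqref{f: volume}. By H\"older's inequality, the set $\{\cM_0f>\al\}$ is covered by balls $B$ of radius at most $1$ such that $\al^\om\mu(B)<\int_B|f|^\om\wrt\mu$. Vitali's lemma selects disjoint balls $B_i$ among them for which
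$$
\mu\big(\{\cM_0f>\al\}\big)
\leq C\sum_i\mu(B_i)
\leq C\,\al^{-\om}\int_M|f|^\om\wrt\mu .
$$

Thus $\cM$ is of weak type $(\om,\om)$. It is trivially bounded on $L^\infty(\mu)$, and Marcinkiewicz's theorem completes the proof.
\end{proof}

\section{Model manifolds with pinched negative scalar curvature} \label{s: Models}

A (complete, noncompact) \textit{model manifold} is $\BR^m$ with a metric given in polar coordinates by
$$
g=\mathrm{d}t^2+j(t)^2\,g_{\BS^{m-1}} .
$$
Here $j$ is smooth on $[0,\infty)$ and positive on $(0,\infty)$, $j'(0)=1$, and $j$ and all its derivatives of even order vanish at $0$. The sectional curvature is $-j''/j$ on planes containing the radial direction and $\big(1-(j')^2\big)/j^2$ on planes orthogonal to it. Hence
\begin{equation} \label{f: scalar}
-\frac{\Scal_g}{m-1}=(m-2)\,\frac{(j')^2-1}{j^2}+2\,\frac{j''}{j}.
\end{equation}

\begin{theorem} \label{t: scalar}
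Suppose that $m\geq 2$, that $0<a\leq b<2a$, and that $M$ is an $m$-dimensional model manifold satisfying \eqref{f: pinching}. The following hold:
\begin{enumerate}
\item[(i)] $\cM$ is of weak type $(b/a,b/a)$, and in particular it is bounded from $L^{b/a,1}(M)$ to $L^{b/a,\infty}(M)$;
\item[(ii)] $\cM$ is bounded on $L^p(M)$ for all $p>b/a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $W:=j^{m-2}\,\big((j')^2-1\big)$. Then $W(0)=0$, and \eqref{f: scalar} gives
$$
W'
= j^{m-1}j'\,\Big[(m-2)\,\frac{(j')^2-1}{j^2}+2\,\frac{j''}{j}\Big]
= -\frac{\Scal_g}{m(m-1)}\,(j^m)' .
$$
Let $[0,T)$ be the largest interval starting at $0$ on which $j'>0$. On this interval \eqref{f: pinching} yields $a^2\,(j^m)'\leq W'\leq b^2\,(j^m)'$. Integrating from $0$ and dividing by $j^{m-2}$, we obtain
\begin{equation} \label{f: first order}
1+a^2j^2\leq (j')^2\leq 1+b^2j^2 .
\end{equation}
In particular $j'\geq 1$ on $[0,T)$. By continuity $T=\infty$, and $j$ is a diffeomorphism of $[0,\infty)$ onto itself.

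We may therefore use $r:=j(t)$ as the radial coordinate on $\BR^m$. This change of coordinates is also regular at the pole, because $j(t)/t$ extends to a smooth even function equal to $1$ at $0$. It gives
$$
g=\frac{\mathrm{d}r^2}{j'(t)^2}+r^2\,g_{\BS^{m-1}} .
$$
The same substitution with the warping function $\kappa^{-1}\sinh(\kappa t)$ shows that
$$
g_\kappa=\frac{\mathrm{d}r^2}{1+\kappa^2r^2}+r^2\,g_{\BS^{m-1}}
$$
is the hyperbolic metric of curvature $-\kappa^2$ on $\BR^m$. Now \eqref{f: first order} says precisely that $g_b\leq g\leq g_a$. Since $1+b^2r^2\leq(b/a)^2\,(1+a^2r^2)$, we also have $g_a\leq (b/a)^2\,g_b$. Altogether,
$$
g_b\leq g\leq (b/a)^2\,g_b ,
$$
and both conclusions follow from Theorem~\ref{t: Lipschitz}, with $\kappa=b$ and $\om=b/a$.
\end{proof}

\section{Rank one symmetric spaces} \label{s: Rank one}

The next result contains \cite[Theorem~3.1~(ii)]{MPSV}, which concerns the metrics $g=\lambda^2g_1$ with $1\leq\lambda\leq\om$.

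\begin{theorem} \label{t: rank one}
Suppose that $1\leq\om<2$, that $(\BX,g_1)$ is a symmetric space of the noncompact type and of rank one, and that $g$ is a Riemannian metric on $\BX$ such that $g_1\leq g\leq\om^2g_1$. Then the operator $\cM$ of $(\BX,g)$ is of weak type $(\om,\om)$, and it is bounded on $L^p(\mu)$ for all $p>\om$.
\end{theorem}

\begin{proof}
We use the standard half-space model; see \cite[Sections~1 and~2]{ADY}. After rescaling, $g_1$ is a left-invariant metric on a group $\mathfrak v\times\mathfrak z\times(0,\infty)$ with product
$$
(X,Z,y)\,(X',Z',y')=\big(X+\sqrt y\,X',\ Z+yZ'+\tfrac12\sqrt y\,[X,X'],\ yy'\big).
$$
Here $\mathfrak v$ and $\mathfrak z$ are Euclidean spaces and the bracket is a bilinear map from $\mathfrak v\times\mathfrak v$ to $\mathfrak z$; the real hyperbolic spaces correspond to $\mathfrak v=0$. Write $x=(X,Z)$, and now set $n:=\frac12\dim\mathfrak v+\dim\mathfrak z$. Then $\mathrm{d}\mu_1=y^{-n-1}\wrt x\wrt y$, the estimates \eqref{f: volume} hold, and the distance $\rho$ of $(X,Z,y)$ from the identity $(0,1)$ satisfies
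$$
\e^\rho+2+\e^{-\rho}=y^{-1}\,\big[(1+y+|X|^2/4)^2+|Z|^2\big].
$$
Define
$$
q(X,Z,y):=y^{-1}\,\big[(y+|X|^2/4)^2+|Z|^2\big]
\qquad\text{and}\qquad
D(z):=z\cdot\{q<1\}.
$$
We check the properties of horoballs that were used in Section~\ref{s: Notation}.

Left multiplication by $(0,y)$ multiplies $q$ by $y$, so $D(x,y)=(x,1)\cdot\{q<y\}$ increases with $y$. Since $q\geq y$, the distance formula gives
$$
\e^\rho+\e^{-\rho}\geq q+y^{-1}\geq q+q^{-1},
$$
whence $q\leq\e^\rho$. Thus $B^1_R(0,1)\subseteq D(0,\e^R)$, and \eqref{f: inclusions} follows by left translation.

By left invariance, $\cH f(z)=\int_{D(0,1)}|f(zw)|\wrt\mu_1(w)$. If $w$ has height $s$, then $z\mapsto f(zw)$ has norm $s^{n/\om}\,\|f\|$, because at each fixed height right multiplication by $w$ acts on $x$ with Jacobian $1$. Finally, the points of $D(0,1)$ at height $s$ satisfy $s<1$, $|X|<2s^{1/4}$ and $|Z|<s^{1/2}$, so they form a set of Lebesgue measure at most $C\,s^{n/2}$.

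With these facts, the proofs of Proposition~\ref{p: endpoint} and Theorem~\ref{t: Lipschitz} apply without further change.
\end{proof}

\end{document}
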